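\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fF}{\mathfrak F}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\vec\varphi}
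\newcommand{\vd}{\vec\delta}
\newcommand{\Dt}{\widetilde{\mathrm D}}
\newcommand{\Dh}{\widehat{\mathrm D}}
\newcommand{\DSK}{\mathrm D^{\mathrm{SK}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pa}[1]{\langle#1\rangle}

\title{Colombeau algebras without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a diffeomorphism invariant sheaf of differential algebras which contains the distributions, is closed under composition with arbitrary smooth functions, and preserves all these operations on $C^\infty$. It is a quotient of the entire basic space of Nigsch's algebra without asymptotics, and its definition involves no estimates.
\end{abstract}

\section{Introduction}

A Colombeau algebra \cite{Col,GKOS} is a differential algebra containing the distributions as a subspace and the smooth functions as a subalgebra. It is obtained by selecting the moderate elements of a basic space $\cB$ and factoring out the negligible ones. Nigsch \cite[Theorem 12]{N17} showed that both classes can be defined by polynomial seminorm estimates, without a regularization parameter. In his algebra $\cG=\cM/\cN$, as in the classical ones, moderateness restricts the nonlinear operations: already $\exp(\delta)$ is not moderate.

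Several ways around this restriction are known. Larger scales \cite{DS,GL} admit faster growth, but only special scales allow a mollifier embedding which preserves smooth products \cite{GL}. Egorov's algebra \cite{Ego} needs no growth conditions, but its embedding does not preserve smooth products; Todorov's nonstandard version \cite{Tod} preserves those of polynomials. The closest result is due to Vernaeve \cite{Ver}. On convex open sets he obtained embeddings which commute with partial derivatives and preserve smooth products, into algebras admitting more nonlinear operations than Colombeau's. To our knowledge, none of these constructions combines arbitrary smooth operations and the preservation of smooth products with a local, diffeomorphism invariant embedding.

In this article we show that \emph{moderateness can be dropped from Nigsch's theorem}. We use the ideal $\cJ$ of elements which locally vanish on all smoothing kernels reproducing some finite set of smooth functions. The quotient $\cA=\cB/\cJ$ is a sheaf on which every smooth function acts by composition. The distributions embed into it canonically, compatibly with restrictions, diffeomorphisms and all Lie derivatives. Moreover, the injectivity of the embedding strengthens to a description of all nonlinear relations between distributions (Theorem \ref{main}). The basic space, its derivatives and the gluing method are taken from \cite{N17}. Imposing exact identities on finitely many functions at a time is in the spirit of \cite{Ver} and of saturation in nonstandard analysis.

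After the construction we define association in $\cA$ without rates of convergence, which answers for this algebra the questions Q2 and Q3 of \cite{N18}. We then give a variant admitting nonlocal operations. Next we show that the distributions generate a universal algebra inside $\cA$, though not inside $\cG$, and that $\cG$ and the classical diffeomorphism invariant algebra are quotients of subalgebras of $\cA$. Finally, we prove that two further improvements are impossible: $\cG$ itself has no extension closed under all smooth operations, and in an invariant construction nothing is gained by reproducing infinite sets.

\section{Preliminaries}

Throughout, $\Omega\subseteq\bR^n$ is open and nonempty, and $U,V$ denote open subsets of $\Omega$. We write $K\Subset U$ if $K$ is a compact subset of $U$. Functions are complex-valued and vector fields are real. Smoothness always means real smoothness, in infinite dimensions in the sense of \cite{KM}. In particular, smooth curves in $C^\infty(V)$ are the smooth functions on $\bR\times V$.

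The spaces of \emph{kernels} are $\cK(V,U):=C^\infty(V,\cD(U))$ and $\cK(U):=\cK(U,U)$. We also view a kernel as the function $(x,y)\mapsto\vp(x)(y)$, and $\supp\vp$ is the support of this function. We set
\[
\pa{u,\vp}(x):=\pa{u,\vp(x)},\quad (g\otimes\theta)(x):=g(x)\theta,\quad (\chi\vp)(x):=\chi(x)\vp(x),\quad \vd(x):=\delta_x .
\]
The seminorm $\norm f_{K,m}$ is the supremum on $K$ of the derivatives of $f$ up to order $m$. Likewise, $\norm\vp_{K,c;L,l}$ is the supremum on $K\times L$ of the derivatives up to order $c$ in $x$ and $l$ in $y$. For bounded $B\subseteq C^\infty(\Omega)$ we put $\norm{\vec\alpha}_{K,c;B}:=\sup_{f\in B}\norm{\pa{f,\vec\alpha}}_{K,c}$.

We recall the setting of \cite{N17}. An element $R$ of the basic space $\cB(\Omega)$ is a family of smooth maps $\cK(V,\Omega)\to C^\infty(V)$ which commute with restrictions in $V$. Algebraic operations are pointwise, and $R|_U\in\cB(U)$ is obtained by inserting only kernels in $\cK(V,U)$ with $V\subseteq U$. For $u\in\cD'(\Omega)$, $f\in C^\infty(\Omega)$ and a smooth vector field $X$ one defines
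\begin{alignat*}{2}
(\iota u)(\vp)&:=\pa{u,\vp},&\qquad(\Dt_XR)(\vp)&:=X(R(\vp)),\\
(\sigma f)(\vp)&:=f,&(\Dh_XR)(\vp)&:=X(R(\vp))-\ud R(\vp)(\DSK_X\vp),
\end{alignat*}
where $\DSK_X:=X(x)\cdot\nabla_x+X(y)\cdot\nabla_y+\Div X(y)$. We have
\begin{equation}\label{comm}
\pa{u,\DSK_X\vp}=X\pa{u,\vp}-\pa{Xu,\vp},
\end{equation}
so $\Dh_X\iota u=\iota(Xu)$. A diffeomorphism $\mu\colon\Omega'\to\Omega$ transports kernels by the rule $\mu^*\pa{u,\mu_*\vp}=\pa{\mu^*u,\vp}$. It acts on $\cB$ by $(\mu^*R)(\vp):=\mu^*(R(\mu_*\vp))$, and this action commutes with $\iota$ and $\sigma$.

An element $R$ is \emph{moderate}, $R\in\cM(\Omega)$, if every point has a neighborhood $U$ with the following property. For all $K,L\Subset U$ and $m,k\in\bN_0$ there are $c,l\in\bN_0$ and a polynomial $\lambda$ with nonnegative coefficients such that
\[
\norm{\ud^kR(\vp_0)(\vp_1,\dots,\vp_k)}_{K,m}\le\lambda(p_0,\dots,p_k),\qquad p_i:=\norm{\vp_i}_{K,c;L,l},
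\]
for all $\vp_i\in C^\infty(U,\cD_L(U))$. It is \emph{negligible}, $R\in\cN(\Omega)$, if this holds with a polynomial $\lambda(p,q)$ satisfying $\lambda(p,0)=0$ on the right, where
\[
q_0:=\norm{\vp_0-\vd}_{K,c;B},\qquad q_i:=\norm{\vp_i}_{K,c;B}\quad(1\le i\le k)
\]
and the bounded set $B$ is chosen together with $c$ and $l$. In both conditions $U$ may be shrunk. Nigsch's algebra is $\cG(\Omega):=\cM(\Omega)/\cN(\Omega)$.

A \emph{smooth calculus} on a commutative unital $C^\infty(\Omega)$-algebra $\cE$ assigns to each $G\in C^\infty(\Omega\times\bC^r)$, $r\in\bN_0$, a map $G\colon\cE^r\to\cE$. We require that substitution in the $\bC^r$-variables corresponds to composition of maps, and that polynomials with coefficients in $C^\infty(\Omega)$ act by the algebra operations. For sheaves we also require compatibility with restrictions. This is a complex form of the notion of a $C^\infty$-ring \cite{MR}. The algebra $\cB(\Omega)$ has the smooth calculus
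\[
G(R_1,\dots,R_r)(\vp)(x):=G\bigl(x,R_1(\vp)(x),\dots,R_r(\vp)(x)\bigr),
\]
for which $\Dt_X$ and $\Dh_X$ obey the chain rule.

\section{Construction of the algebra}

\begin{definition}
For $F\subseteq C^\infty(U)$ and $V\subseteq U$ we set
\begin{align*}
\cK_F(V,U)&:=\{\vp\in\cK(V,U)\mid\pa{f,\vp}=f|_V\text{ for all }f\in F\},\\
\cK^0_F(V,U)&:=\{\vp\in\cK(V,U)\mid\pa{f,\vp}=0\text{ for all }f\in F\}.
\end{align*}
For $V=U$ we write $\cK_F(U)$ and $\cK_F^0(U)$. Functions given on a larger set are tacitly restricted to $U$.
\end{definition}

We will repeatedly use that for linearly independent $u_1,\dots,u_s\in\cD'(U)$ there are \emph{dual} test functions $\theta_j\in\cD(U)$, that is, $\pa{u_i,\theta_j}=\delta_{ij}$.

\begin{lemma}\label{rep}
Let $F\subseteq C^\infty(U)$ be finite. There is a family of pairs $(g_b,\theta_b)\in C^\infty(U)\times\cD(U)$, with $(\supp g_b)_b$ locally finite in $U$, such that
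\[ f=\sum_b\pa{f,\theta_b}g_b\qquad(f\in F). \]
One can arrange either of the following:
\begin{enumerate}
\item the family is finite and $g_b\in F$;
\item each set $\supp g_b\cup\supp\theta_b$ lies in a member of a given open cover of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) take a basis $(g_b)$ of the span of $F$ from $F$, and dual test functions. For (ii) take a locally finite partition of unity $(\chi_a)$ with $\chi_a\in\cD(U_a)$, where $U_a$ belongs to the cover. Part (i) on $U_a$ gives pairs $(g_{aj},\theta_{aj})$, and the pairs $(\chi_ag_{aj},\theta_{aj})$ are as required.
\end{proof}

Such a family defines a linear map
\[ E\colon\cK(U)+\bC\vd\to\cK(U),\qquad E\vec\alpha:=\sum_b\pa{g_b,\vec\alpha}\otimes\theta_b, \]
the sum being locally finite in $x$. Since $\pa{f,E\vec\alpha}=\pa{f,\vec\alpha}$ for $f\in F$, we have, for all $\vp\in\cK(U)$,
\begin{equation}\label{corr}
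\vec\pi:=E\vd\in\cK_F(U),\qquad\vp-E(\vp-\vd)\in\cK_F(U),\qquad\vp-E\vp\in\cK^0_F(U).
\end{equation}
In particular $\cK_F(U)$ is a nonempty affine space.

\begin{definition}
We call $R\in\cB(\Omega)$ \emph{null} if every point of $\Omega$ has an open neighborhood $U$ for which there is a finite set $F\subseteq C^\infty(U)$ with
\[ R(\vp)=0\qquad\text{for all }\vp\in\cK_F(U). \]
Such a pair $(U,F)$ is called a \emph{null pair} for $R$. The null elements form the set $\cJ(\Omega)$.
\end{definition}

\begin{lemma}\label{loc}
Let $(U,F)$ be a null pair for $R$, let $V\subseteq U$ and $k\in\bN_0$. Then $\ud^kR(\vp_0)(\vp_1,\dots,\vp_k)=0$ for $\vp_0\in\cK_F(V,U)$ and $\vp_1,\dots,\vp_k\in\cK_F^0(V,U)$.
\end{lemma}
\begin{proof}
Let $x\in V$ and let $\chi\in\cD(V)$ equal $1$ near $x$. The kernel $\chi\vp_0+(1-\chi)\vec\pi$ lies in $\cK_F(U)$ and agrees with $\vp_0$ near $x$, so $R(\vp_0)(x)=0$. For $k\ge1$ differentiate the identity $R(\vp_0+\sum_it_i\vp_i)=0$ with respect to $t_1,\dots,t_k$.
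\end{proof}

Thus in a null pair we may shrink $U$ and enlarge $F$. After shrinking $U$ and cutting off, we may also assume $F\subseteq C^\infty(\Omega)$.

\begin{proposition}\label{ideal}
$\cJ(\Omega)$ is an ideal of $\cB(\Omega)$ and is stable under $\Dt_X$ and $\Dh_X$. Restrictions and diffeomorphisms preserve null elements. If $R_i-S_i$ is null for $1\le i\le r$, then so is $G(R_1,\dots,R_r)-G(S_1,\dots,S_r)$ for every $G\in C^\infty(\Omega\times\bC^r)$.
\end{proposition}
\begin{proof}
Finitely many null elements have a common null pair at each point. This gives the ideal property and the last claim. Restrictions are covered by Lemma \ref{loc}.

Let $(U,F)$ be a null pair for $R$. It is then one for $\Dt_XR$. If $\vp\in\cK_{F\cup XF}(U)$, then $\DSK_X\vp\in\cK^0_F(U)$ by \eqref{comm}. Hence $(U,F\cup XF)$ is a null pair for $\Dh_XR$ by Lemma \ref{loc}. Finally, $\mu_*$ maps $\cK_{\mu^*F}(\mu^{-1}U)$ onto $\cK_F(U)$, so $(\mu^{-1}U,\mu^*F)$ is a null pair for $\mu^*R$.
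\end{proof}

\begin{definition}
We set $\cA(\Omega):=\cB(\Omega)/\cJ(\Omega)$.
\end{definition}

Distributions $u_1,\dots,u_r$ are called \emph{independent at $x_0$} if no nontrivial $\bC$-linear combination of them is smooth near $x_0$.

\begin{theorem}\label{main}
\begin{enumerate}
\item $\cA$ is a sheaf of associative commutative $C^\infty$-algebras with a smooth calculus. Diffeomorphisms act on it by isomorphisms, and $\Dt_X$, $\Dh_X$ act as derivations obeying the chain rule.
\item For smooth functions we have $\iota f=\sigma f$ in $\cA(\Omega)$, and
\[ G(\iota f_1,\dots,\iota f_r)=\iota\bigl(G(\cdot,f_1,\dots,f_r)\bigr)\qquad(G\in C^\infty(\Omega\times\bC^r)). \]
\item Let $u_1,\dots,u_r\in\cD'(\Omega)$ be independent at $x_0$, where $r\ge0$. Then $G(\iota u_1,\dots,\iota u_r)$ vanishes in $\cA$ near $x_0$ if and only if $G=0$ on $U\times\bC^r$ for some neighborhood $U$ of $x_0$.
\item $\iota\colon\cD'\to\cA$ is an injective linear sheaf morphism. It commutes with diffeomorphisms, and $\Dh_X\iota u=\iota(Xu)$.
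\end{enumerate}
\end{theorem}
\begin{proof}
(i): By Proposition \ref{ideal}, and because being null is a local property, only gluing remains to be shown. Let $\Omega=\bigcup_i\Omega_i$ and let $R_i\in\cB(\Omega_i)$ have null differences on the overlaps. Choose a locally finite partition of unity $\chi_a\in\cD(\Omega_{i(a)})$, and $\rho_a\in\cD(\Omega_{i(a)})$ equal to $1$ near $\supp\chi_a$. For $\vp\in\cK(V,\Omega)$ put
\[
R(\vp):=\sum_a\chi_aR_{i(a)}(\vp_a),\qquad\vp_a(x)(y):=\rho_a(y)\vp(x)(y)\quad(x\in V\cap\Omega_{i(a)}),
\]
each term being extended by zero. The sum is locally finite, so it maps smooth curves to smooth curves, and $R\in\cB(\Omega)$.

Let $x\in\Omega_j$ and let $I$ be the finite set of $a$ with $x\in\supp\chi_a$. A small neighborhood $U\subseteq\Omega_j$ of $x$ meets no other $\supp\chi_a$, and $\rho_a=1$ on $U$ for $a\in I$. Therefore
\[ R|_U-R_j|_U=\sum_{a\in I}\chi_a\,(R_{i(a)}|_U-R_j|_U)\in\cJ(U). \]

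(ii): $(\Omega,\{f\})$ is a null pair for $\iota f-\sigma f$, and $\sigma$ commutes with the calculus.

(iii): Sufficiency is clear. Conversely, let $(U,F)$ be a null pair for $G(\iota u_1,\dots,\iota u_r)$ with $x_0\in U$. A basis of the span of $F$, together with $u_1|_U,\dots,u_r|_U$, is linearly independent in $\cD'(U)$. Hence there are $\theta_i\in\cD(U)$ annihilated by $F$ with $\pa{u_j,\theta_i}=\delta_{ij}$. For $z\in\bC^r$ the kernel
\[ \vp:=\vec\pi+\sum_{i=1}^r\bigl(z_i-\pa{u_i,\vec\pi}\bigr)\otimes\theta_i \]
lies in $\cK_F(U)$ and satisfies $\pa{u_i,\vp}=z_i$ on $U$. Thus $G(x,z)=0$ for all $x\in U$.

(iv): If $\iota u$ is null, then (iii) with $r=1$ and $G(x,z)=z$ shows that $u$ is smooth near every point. By (ii), $\sigma u$ is null, and (iii) with $r=0$ gives $u=0$. The other claims hold already in $\cB$.
\end{proof}

\section{Association}

In \cite{N18} it is explained that association in $\cG$ uses asymptotics for two purposes: to be independent of representatives, and to obtain nonlinear relations such as $x^k\delta^k\approx0$. Questions Q3 and Q2 there ask whether this can be avoided. In $\cA$ both purposes are served by a boundedness condition of the familiar conormal type, which involves no scale.

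\begin{definition}
A sequence $(\vp_\nu)_\nu$ in $\cK(U)$ is \emph{concentrating} if for every $K\Subset U$
\begin{gather*}
\sup\{|x-y|\mid x\in K,\ (x,y)\in\supp\vp_\nu\}\to0,\\
\sup_\nu\sup_{x\in K}\int|Z_1\cdots Z_m\vp_\nu|(x,y)\,\ud y<\infty,
\end{gather*}
the latter for all $m\ge0$ and all smooth vector fields $Z_i$ on $U\times U$ tangent to the diagonal.

We write $R\approx0$ if every point has a neighborhood $U_0$ and a finite set $F\subseteq C^\infty(U_0)$ such that
\[ \ud^kR(\vp_{0,\nu})(\vp_{1,\nu},\dots,\vp_{k,\nu})\to0\quad\text{in }\cD'(U) \]
for all $U\subseteq U_0$, all $k\ge0$ and all concentrating sequences $\vp_{0,\nu}\in\cK_F(U)$, $\vp_{i,\nu}\in\cK^0_F(U)$ $(i\ge1)$. We write $R\approx S$ for $R-S\approx0$.
\end{definition}

\begin{lemma}\label{conc}
\begin{enumerate}
\item For finite $F$ there is a concentrating sequence in $\cK_F(U)$.
\item Let $(\vp_\nu)$ be concentrating and $\pa{1,\vp_\nu}=c\in\bC$ for all $\nu$. For locally bounded measurable $g$, the functions $\pa{g,\vp_\nu}$ are locally uniformly bounded and converge to $cg$ wherever $g$ is continuous. For $u\in\cD'(U)$ we have $\pa{u,\vp_\nu}\to cu$ in $\cD'(U)$.
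\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $(K_\nu)$ be a compact exhaustion of $U$ and let $\kappa_\nu\in\cD(U)$ equal $1$ near $K_\nu$. Let $E_\nu$ come from Lemma \ref{rep}(ii) for a cover by sets of diameter less than $1/\nu$. Choose a test function $\rho$ supported in the unit ball with $\int\rho=1$, and set
\[
\vec\rho_{\nu,\e}(x)(y):=\kappa_\nu(x)\e^{-n}\rho\Bigl(\frac{y-x}\e\Bigr),\qquad\vp_\nu:=\vec\rho_{\nu,\e}-E_\nu(\vec\rho_{\nu,\e}-\vd).
\]
For fixed $\nu$ and small $\e$ we have $\vp_\nu\in\cK_F(U)$ by \eqref{corr}. Over $K_\nu$ the correction term is a fixed finite sum whose coefficients $\pa{g_b,\vec\rho_{\nu,\e}-\vd}$ tend to $0$ with all derivatives as $\e\to0$. Choose $\e=\e_\nu<1/\nu$ so that its derivatives up to order $\nu$ are bounded by $1$ there. Then $|x-y|\le2/\nu$ on $\supp\vp_\nu$, and the correction terms satisfy the integral bounds. So do the $\vec\rho_{\nu,\e_\nu}$, because the tangent vector fields are locally generated by $\partial_{x_i}+\partial_{y_i}$ and $(y_i-x_i)\partial_{y_j}$.

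(ii): The first claim follows from
\[ \pa{g,\vp_\nu}(x)-cg(x)=\int(g(y)-g(x))\vp_\nu(x)(y)\,\ud y. \]
It implies the second for continuous $u$. The sequence $\DSK_X\vp_\nu$ is again concentrating, with $c=0$. By \eqref{comm}, if the second claim holds for $u$ and all such sequences, then it holds for $Xu$. This suffices, since the supports shrink and every distribution is locally a finite sum of derivatives of continuous functions.
\end{proof}

\begin{theorem}\label{assoc}
The relation $\approx$ is well-defined on $\cA(\Omega)$. It is preserved by diffeomorphisms, by multiplication with smooth functions, and by $\Dt_X$ and $\Dh_X$. Moreover:
\begin{enumerate}
\item $\iota u\approx0$ only if $u=0$;
\item $f\cdot\iota u\approx\iota(fu)$ for smooth $f$, and $\Dt_X\iota u\approx\iota(Xu)$;
\item $G(\iota g_1,\dots,\iota g_r)\approx\iota(G(\cdot,g_1,\dots,g_r))$ for all smooth $G$ and all locally bounded, almost everywhere continuous $g_i$;
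\item on $\bR$, $G(x\,\iota\delta)\approx G(0)$ for all $G\in C^\infty(\bC)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Null elements are associated to $0$ by Lemma \ref{loc}. Diffeomorphisms preserve concentrating sequences, and smooth factors and $X$ act continuously on $\cD'$. The $k$-th differential of $\vp\mapsto\ud R(\vp)(\DSK_X\vp)$ is
\[
\ud^{k+1}R(\vp_0)(\DSK_X\vp_0,\vp_1,\dots,\vp_k)+\sum_{i=1}^k\ud^kR(\vp_0)(\vp_1,\dots,\DSK_X\vp_i,\dots,\vp_k).
\]
By \eqref{comm}, the claim for $\Dh_X$ follows on replacing $F$ by $F\cup XF$.

We may assume $1\in F$, so that Lemma \ref{conc}(ii) applies with $c=1$ to $\vp_{0,\nu}$ and with $c=0$ to the other sequences. Then (i) and (ii) follow from Lemma \ref{conc}. In (iii), both sides converge locally boundedly and almost everywhere to $G(\cdot,g_1,\dots,g_r)$. By the chain rule their differentials converge to $0$ in the same way, and dominated convergence applies. For (iv) note that
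\[ \sup_y|(y-x)\vp(x)(y)|\le\int\bigl(|\vp|+|(y-x)\partial_y\vp|\bigr)\,\ud y. \]
Hence $x\pa{\delta,\vp_{i,\nu}}(x)$ is locally uniformly bounded. For each $x\ne0$ it is eventually zero, and we conclude as in (iii).
\end{proof}

In particular $x^k(\iota\delta)^k\approx0$ for $k\ge1$. Differentiating (iii) for the Heaviside function gives $\iota H\cdot\iota\delta\approx\frac12\iota\delta$ and $\exp(\iota H)\,\iota\delta\approx(e-1)\iota\delta$.

\section{A nonlocal version}

Solution operators of differential equations are not local. To include them we pass to the larger basic space $\cB^g(\Omega):=C^\infty(\cK(\Omega),C^\infty(\Omega))$ of \cite{N15}, with the same formulas for all operations. For a finite set $F\subseteq C^\infty(\Omega)$ and a neighborhood $W$ of the diagonal of $\Omega\times\Omega$, let $\cK_{F,W}$ be the set of $\vp\in\cK_F(\Omega)$ with $\supp\vp\subseteq W$. This affine space is nonempty by Lemma \ref{rep}(ii) and \eqref{corr}.

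\begin{definition}
Let $\cJ^g(\Omega)$ consist of those $R\in\cB^g(\Omega)$ such that for each $K\Subset\Omega$ there are $F,W$ with $R(\vp)|_K=0$ for all $\vp\in\cK_{F,W}$. We set $\cA^g(\Omega):=\cB^g(\Omega)/\cJ^g(\Omega)$.

A smooth map $S\colon C^\infty(\Omega)^r\to C^\infty(\Omega)^s$ is \emph{proper} if for each $K\Subset\Omega$ there is $L\Subset\Omega$ such that $S(f)|_K$ depends only on $f|_L$.
\end{definition}

\begin{theorem}
$\cA^g(\Omega)$ contains $\cA(\Omega)$ as a subalgebra and carries $\Dt_X$ and $\Dh_X$. Every proper smooth map $S$ induces a map $\cA^g(\Omega)^r\to\cA^g(\Omega)^s$. This is compatible with composition, and $S(\iota f)=\iota(S(f))$ for smooth $f$.
\end{theorem}
\begin{proof}
Put $S(R)(\vp):=S(R(\vp))$. If $R(\vp)=R'(\vp)$ on $L$ for all $\vp\in\cK_{F,W}$, then $S(R(\vp))=S(R'(\vp))$ on $K$ for these $\vp$. So $S$ descends to the quotient. It respects composition and $\sigma$, and $\iota f=\sigma f$ in $\cA^g(\Omega)$. This includes products and $\Dt_X$. For $\Dh_X$ the proof of Proposition \ref{ideal} applies, as $\DSK_X$ does not enlarge supports.

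It remains to show that $R\in\cB(\Omega)$ lies in $\cJ^g(\Omega)$ exactly if it is null. Let $(U,F)$ be a null pair with $F\subseteq C^\infty(\Omega)$, let $\overline V\Subset U$, and put $W:=(U\times U)\cup((\Omega\setminus\overline V)\times\Omega)$. For $\vp\in\cK_{F,W}$ we have $\vp|_V\in\cK_F(V,U)$, so $R(\vp)|_V=0$ by Lemma \ref{loc}. Finitely many such $V$ cover a given $K$.

Conversely, take $F,W$ for a compact neighborhood $K$ of $x$, and a neighborhood $U\subseteq K$ of $x$ with $U\times U\subseteq W$. Fix $\vec\pi\in\cK_{F,W}$. For $\vp\in\cK_F(U)$ and any $\chi\in\cD(U)$ we have $\chi\vp+(1-\chi)\vec\pi\in\cK_{F,W}$. By locality $R(\vp)=0$.
\end{proof}

Thus a proper smooth map with a proper smooth inverse remains bijective on $\cA^g$, also in the presence of parameters, and smooth solutions are preserved. For example, let $\Omega=\bR$ and $Ig(x):=\int_0^xg$. For arbitrary $a,g\in\cA^g(\bR)$, such as $a=\exp(\iota\delta)$, the equation $w=g+I(aw)$ has the unique solution $w=g+e^{Ia}I(e^{-Ia}ag)$.

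Differential equations treated in this way refer to $\Dt$, which agrees with the distributional derivative in the sense of Theorem \ref{assoc}(ii). We make no uniqueness claim for equations in $\Dh$.

\section{Canonical mappings}

In \cite{N17} the algebra $\cG$ is described as nearly universal. Inside $\cA$ we obtain an exact universal property. One of a different kind, for the special Colombeau algebra, is given in \cite{KG}.

\subsection{The algebra generated by distributions}

Let $\cA_{\mathrm{sm}}\subseteq\cA$ be the subsheaf of sections which are locally of the form $G(\iota u_1,\dots,\iota u_r)$. Let $\cA_{\mathrm{pol}}$ be the subsheaf obtained from polynomials $G$ with smooth coefficients.

\begin{theorem}\label{univ}
Let $\cE$ be a sheaf of commutative unital $C^\infty$-algebras on $\Omega$, and $j\colon\cD'\to\cE$ a linear sheaf morphism with $jf=f\cdot1$ for smooth $f$. There is a unique morphism of sheaves of $C^\infty$-algebras $\cA_{\mathrm{pol}}\to\cE$ sending $\iota u$ to $ju$. If $\cE$ has a smooth calculus, it extends uniquely to a morphism $\cA_{\mathrm{sm}}\to\cE$ preserving the calculus.
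\end{theorem}
\begin{proof}
The germ of $G(\iota u_1,\dots,\iota u_r)$ at $x_0$ has to be sent to that of $G(ju_1,\dots,ju_r)$. We only need to show that the second vanishes if the first does. Select $v_1,\dots,v_s$ among the $u_i$, independent at $x_0$, such that $u_i=f_i+\sum_kc_{ik}v_k$ near $x_0$ with smooth $f_i$ and constants $c_{ik}$. With $G'(x,z):=G(x,f(x)+cz)$, the two germs are those of $G'(\iota v_1,\dots,\iota v_s)$ and $G'(jv_1,\dots,jv_s)$. If the first is zero, then $G'=0$ over a neighborhood of $x_0$ by Theorem \ref{main}(iii).
\end{proof}

Such initial objects can also be defined abstractly by generators and relations. The theorem says that smoothing kernels realize them. The next result shows that this fails in $\cG$. From now on $h(t):=e^{-1/t}$ for $t>0$ and $h(t):=0$ for $t\le0$, and we assume $0\in\Omega$ after a translation.

\begin{proposition}
There are $u,v\in\cD'(\Omega)$ such that $R:=h(-x_1)\,\iota u\,\iota v$ is zero in $\cG(\Omega)$ but not in $\cA(\Omega)$.
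\end{proposition}
\begin{proof}
For $k\ge1$ let $\xi_k:=2^{k!}$ and $w_k:=h(x_1)e^{i\xi_kx_1}$. Integration by parts gives $|\pa{w_k,\theta}|\le C_L\xi_k^{-2}\norm\theta_{L,2}$ for $\theta\in\cD_L(\Omega)$. So $u:=\sum_{k\text{ even}}w_k$ and $v:=\sum_{k\text{ odd}}w_k$ are distributions.

For $j\ne k$ we have $|\xi_j-\xi_k|^2\ge\xi_j\xi_k/4$. Consequently $\pa{\alpha u+\beta v,e^{-i\xi_kx_1}\theta}$ tends to $\alpha\int h(x_1)\theta$ along even $k$, and to $\beta\int h(x_1)\theta$ along odd $k$. Both limits vanish if $\alpha u+\beta v$ is smooth near $\supp\theta$. Hence $u,v$ are independent at $0$, and $R$ is not null by Theorem \ref{main}(iii).

Since $h(-x_1)w_j=0$, we have $R(\vp)=Q(\vp-\vd,\vp)$ with
\[ Q(\vec\alpha,\vec\psi):=h(-x_1)\sum_{j<k,\ k-j\text{ odd}}\pa{w_j,\vec\alpha}\pa{w_k,\vec\psi}. \]
The set $B:=\{w_j/\xi_{j+1}\mid j\ge1\}$ is bounded in $C^\infty(\Omega)$, because $\xi_{j+1}=\xi_j^{j+1}$. From $\xi_{j+1}\le\xi_k$ and $\sum_kk/\xi_k<\infty$ we obtain
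\[ \norm{Q(\vec\alpha,\vec\psi)}_{K,m}\le C\norm{\vec\alpha}_{K,m;B}\norm{\vec\psi}_{K,m;L,2} \]
for $\vec\psi$ with values in $\cD_L$. With $c=m$ and $l=2$, the seminorms of $R$, $\ud R$ and $\ud^2R$ are therefore bounded by $Cq_0p_0$, $C(q_1p_0+q_0p_1)$ and $C(q_1p_2+q_2p_1)$. Higher differentials vanish, so $R$ is negligible.
\end{proof}

\subsection{The algebra without asymptotics}

\begin{proposition}\label{toG}
$\cM(\Omega)\cap\cJ(\Omega)\subseteq\cN(\Omega)$. Hence the subalgebra of $\cA(\Omega)$ of classes with a moderate representative maps onto $\cG(\Omega)$, compatibly with embeddings and derivatives.
\end{proposition}
\begin{proof}
Let $R$ be moderate and null. At a given point choose a null pair $(U,F)$ with $F\subseteq C^\infty(\Omega)$ such that the moderateness estimates hold on $U$. Let $E$ come from Lemma \ref{rep}(i). Fix $K,L\Subset U$ and $m,k$, and put $L':=L\cup\bigcup_b\supp\theta_b$. Moderateness and homogeneity in the linear arguments give $c,l,a,C$ such that
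\begin{equation}\label{homog}
\norm{\ud^sR(\vec\psi_0)(\vec\psi_1,\dots,\vec\psi_s)}_{K,m}\le C(1+\norm{\vec\psi_0})^a\prod_{i=1}^s\norm{\vec\psi_i}\qquad(s=k,k+1)
\end{equation}
for kernels with values in $\cD_{L'}(U)$, where $\norm\cdot:=\norm\cdot_{K,c;L',l}$.

Given $\vp_i\in C^\infty(U,\cD_L(U))$, set $\vec\eta_0:=E(\vp_0-\vd)$ and $\vec\eta_i:=E\vp_i$ for $i\ge1$. With $B:=F$ we have $\norm{\vp_i}=p_i$ and $\norm{\vec\eta_i}\le C'q_i$. Consider
\begin{equation}\label{path}
\gamma(t):=\ud^kR(\vp_0-t\vec\eta_0)(\vp_1-t\vec\eta_1,\dots,\vp_k-t\vec\eta_k).
\end{equation}
By \eqref{corr} and Lemma \ref{loc}, $\gamma(1)=0$. The derivative $\gamma'(t)$ is a sum of $k+1$ values of $\ud^kR$ or $\ud^{k+1}R$, each having some $-\vec\eta_i$ as a linear argument. Hence \eqref{homog} gives
\[
\norm{\gamma(0)}_{K,m}\le\max_{0\le t\le1}\norm{\gamma'(t)}_{K,m}\le C''\Bigl(1+\sum_i(p_i+q_i)\Bigr)^{a+k}\sum_iq_i,
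\]
which is a negligibility estimate.
\end{proof}

\subsection{The diffeomorphism invariant algebra}

We use the version of $\cG^d$ from \cite[Section 5.2]{N17}. A \emph{test object} is a net $(\vp_\e)_{\e\in(0,1]}$ in $\cK(\Omega)$ whose supports shrink to the diagonal, locally uniformly in $x$, and whose operators $\Phi_\e=\pa{\cdot,\vp_\e}$ satisfy:
\begin{enumerate}
\item $\Phi_\e\to\mathrm{id}$ in $\cL(\cD',\cD')$;
\item each continuous seminorm of $\Phi_\e$ in $\cL(\cD',C^\infty)$ is $O(\e^{-N})$ for some $N$;
\item $\Phi_\e-\mathrm{id}=O(\e^N)$ in $\cL(C^\infty,C^\infty)$ for all $N$.
\end{enumerate}
The topologies are those of bounded convergence. For \emph{$0$-test objects}, $\mathrm{id}$ is replaced by $0$.

We regard $C^\infty(\cD(\Omega),C^\infty(\Omega))$ as a subalgebra of $\cB(\Omega)$ by $R(\vp)(x):=R(\vp(x))(x)$. An element of it lies in $\cE^d_M(\Omega)$ if each seminorm $\norm{\ud^kR(\vp_{0,\e})(\vp_{1,\e},\dots,\vp_{k,\e})}_{K,m}$ is $O(\e^{-N})$ for some $N$, whenever $\vp_{0,\e}$ is a test object and the others are $0$-test objects. It lies in $\cN^d(\Omega)$ if these seminorms are $O(\e^N)$ for all $N$. Then $\cG^d:=\cE^d_M/\cN^d$.

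\begin{proposition}
$\cE^d_M(\Omega)\cap\cJ(\Omega)\subseteq\cN^d(\Omega)$. Hence a subalgebra of $\cA(\Omega)$ maps onto $\cG^d(\Omega)$, compatibly with the embeddings.
\end{proposition}
\begin{proof}
Let $(U,F)$ be a null pair for $R\in\cE^d_M(\Omega)$ with $F\subseteq C^\infty(\Omega)$. It suffices to treat $K\Subset V$ with $\overline V\Subset U$. Let $\chi\in\cD(U)$ equal $1$ on $V$. Let $E_\nu$ come from Lemma \ref{rep}(ii) on $\Omega$, for a cover by sets of diameter less than $1/\nu$. Given nets as above, put $\vec\alpha_{0,\e}:=\vp_{0,\e}-\vd$ and $\vec\alpha_{i,\e}:=\vp_{i,\e}$ for $i\ge1$.

For fixed $\nu$ and small $\e$, the sum defining $\chi E_\nu\vec\alpha_{i,\e}$ runs over a fixed finite set. By (iii), all its derivatives are uniformly $O(\e^N)$ for every $N$. If $\nu(\e)\to\infty$ slowly enough, the derivatives up to order $\nu(\e)$ of
\[ \vec\eta_{i,\e}:=\chi E_{\nu(\e)}\vec\alpha_{i,\e} \]
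are therefore bounded by $\e^{2\nu(\e)}$ for small $\e$. The supports of these kernels eventually lie in a fixed compact set and shrink to the diagonal. So $\e^{-\nu(\e)}\vec\eta_{i,\e}$ is a $0$-test object, as is $t_\e\vec\eta_{i,\e}$ for any $t_\e\in[0,1]$.

Define $\gamma_\e$ by \eqref{path}. For small $\e$, \eqref{corr} and Lemma \ref{loc} give $\gamma_\e(1)|_V=0$. Hence $\norm{\gamma_\e(0)}_{K,m}\le\norm{\gamma_\e'(t_\e)}_{K,m}$ for some $t_\e\in[0,1]$. Each term of $\gamma_\e'(t_\e)$ has a linear argument $-\vec\eta_{i,\e}$, from which we extract the factor $\e^{\nu(\e)}$. Since $R\in\cE^d_M(\Omega)$, the result is $O(\e^{\nu(\e)-N})$ for some $N$, which proves the claim.
\end{proof}

\begin{remark}
We have not used the map to $\cG^d$ by evaluation at constant kernels from \cite[Section 5.2]{N17}, because it does not annihilate $\cN$. Indeed, it sends the negligible element $\Dt_{\partial_1}(\iota x_1-\sigma x_1)$ to $-1$.
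\end{remark}

\section{Optimality}

One might prefer an algebra with a smooth calculus which contains $\cG$ as a subalgebra. There is none.

\begin{theorem}
No homomorphism of unital $C^\infty(\Omega)$-algebras from $\cG(\Omega)$ into an algebra with a smooth calculus is injective.
\end{theorem}
\begin{proof}
Let $T(\vp)(x):=\int|\vp(x)(y)|^2\,\ud y$. Choose $\chi\in\cD((1,3))$ with $\chi(2)=1$, and $\chi_1\in\cD(\bR)$ with $\chi_1(s)=1/s$ on $[1,3]$. The element $T$ is moderate, and by the chain rule so are $A:=\chi(x_1T)$ and $Y:=T\chi_1(x_1T)$. Put $f(x):=h(x_1^2)$. We claim that in $\cG(\Omega)$
\begin{equation}\label{rel}
A(1-x_1Y)=0,\qquad fA=0,\qquad A\ne0.
\end{equation}

The first identity holds already in $\cB(\Omega)$. For the second, take the bounded set $B:=\{e^{-|\xi|}e^{i\xi\cdot y}\mid\xi\in\bR^n\}$. Let $x\in K$ and $t:=T(\vp_0)(x)$. By Plancherel's theorem there is $\xi$ with $|\xi|\le C(1+t)$ and $|\pa{e^{i\xi\cdot y},\vp_0(x)}|\le1/2$, where $C$ depends only on $n$. Hence
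\[ q_0\ge\tfrac12e^{-C(1+t)}. \]
If some derivative of $\ud^kA(\vp_0)(\vp_1,\dots,\vp_k)$ is nonzero at $x$, then $1\le x_1t\le3$, and so
\[ |\partial^\alpha f(x)|\le C_\alpha e^{-1/(2x_1^2)}\le C_\alpha e^{-t^2/18}\le C_\alpha'q_0. \]
The Leibniz rule and moderateness of $A$ now bound $\norm{\ud^k(fA)(\vp_0)(\vp_1,\dots,\vp_k)}_{K,m}$ by $q_0\lambda(p)$ for a polynomial $\lambda$. So $fA$ is negligible.

Suppose $A$ were negligible. Take its estimate for $k=m=0$ and small closed balls $K\subseteq L^\circ$ around $0$. Insert $\vp_\e(x)(y)=\e^{-n}\varphi((y-x)/\e)$, cut off in $x$ away from $K$, where $\varphi\in\cD(\bR^n)$ has integral one and vanishing moments of orders $1,\dots,N$. Then $p_0=O(\e^{-n-c-l})$, and $q_0=O(\e^{N+1})$ by Taylor's formula. For large $N$ this forces $A(\vp_\e)\to0$ uniformly on $K$. But $A(\vp_\e)(x)=1$ when $x_1=2\e^n/\norm\varphi_{L^2}^2$. This proves \eqref{rel}.

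Now let $a,w$ be the images of $A,Y$ in an algebra with a smooth calculus. The function $G(x,z):=(1-x_1z)(1-x_1\bar z)+f(x)$ has no zeros, so $G(w)$ is invertible. By \eqref{rel}, $aG(w)=0$. Thus $a=0$.
\end{proof}

The definition of $\cN$ uses all bounded sets of smooth functions, whereas that of $\cJ$ uses only finite ones. This cannot be relaxed. For a family $\fF$ of subsets of $C^\infty(\Omega)$, let $\cJ_\fF(\Omega)$ be the set of $R\in\cB(\Omega)$ such that for each $x$ there is $F\in\fF$ with $R=0$ on $\cK_F(U)$ for all sufficiently small neighborhoods $U$ of $x$.

\begin{theorem}
Suppose that $\fF$ contains the finite sets and is closed under finite unions and under pullback by compactly supported diffeomorphisms of $\Omega$. If $\iota$ is injective modulo $\cJ_\fF(\Omega)$, then every $F\in\fF$ spans a finite-dimensional space near each point, and $\cJ_\fF(\Omega)=\cJ(\Omega)$.
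\end{theorem}
\begin{proof}
Let $F\in\fF$. Every point $x$ has a neighborhood $U$ with $\cK_F(U)\ne\emptyset$. Otherwise $\iota\delta_x$ would lie in $\cJ_\fF(\Omega)$: the test at $x$ would be vacuous, and at other points it holds as soon as $x\notin U$. A partition of unity in the variable $x$ now shows that $\cK_F(\Omega)\ne\emptyset$ for every $F\in\fF$.

Fix $x_0\in\Omega$. Choose a diffeomorphism $\mu$ which is the identity outside some $L\Subset\Omega$ and satisfies $\mu(x)=x_0+(x-x_0)/2$ on a ball $V$ around $x_0$. Let $P$ be the span of $F$, and take $\vp\in\cK_{F\cup\mu^*F}(\Omega)$. Every $g$ in the space $(\mu^*-1)P$ is supported in $L$ and satisfies $g=\pa{g,\vp}$. Hence $\norm g_{L,1}\le C\norm g_{L,0}$ on this space. By the Arzel\`a--Ascoli theorem its unit ball for the supremum norm is precompact, so it is finite-dimensional.

A function in the kernel of $\mu^*-1$ is constant on $V$, since the iterates of $\mu$ contract $V$ to $x_0$. Therefore $P|_V$ is finite-dimensional. Some finite subset $F_0\subseteq F$ thus has the same span as $F$ on $V$, and $\cK_F(U)=\cK_{F_0}(U)$ for all $U\subseteq V$. This gives $\cJ_\fF(\Omega)\subseteq\cJ(\Omega)$. The reverse inclusion follows from Lemma \ref{loc}.
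\end{proof}

\end{document}
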